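\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\CA{{\mathcal{A}}}
\def\CB{{\mathcal{B}}}
\def\CE{{\mathcal{E}}}
\def\CH{{\mathcal{H}}}
\def\CK{{\mathcal{K}}}
\def\CL{{\mathcal{L}}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\tF{\widetilde{F}}
\def\tZ{\widetilde{Z}}
\def\git{/\!\!/}
\def\HH{\mathrm{H}}
\def\JH{\mathrm{JH}}
\def\GL{\mathrm{GL}}
\def\Sym{\mathrm{Sym}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pD}{{}^{\mathfrak{p}}\mathcal{D}}
\newcommand{\ptau}{{}^{\mathfrak{p}}\tau}

\begin{document}

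\title[Perverse filtrations and products of linear forms]{Perverse filtrations, degree bounds and products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jindal and Negu\c{t} proved that the perverse filtration on the cohomological Hall algebra of a symmetric quiver with zero potential is cut out by degree bounds on polynomials. We give a short proof, which uses neither the PBW theorem, nor the decomposition theorem, nor the Hall product. It reduces the problem to products of linear forms, whose perverse degree can be bounded by looking at stalks on the quotient by a maximal torus.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Cohomological Hall algebras}

Let $Q$ be a finite quiver with vertex set $I$. We assume that $Q$ is symmetric, i.e.\ that its adjacency matrix is symmetric, and then so is the Euler form
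$$
(\bm,\bn) = \sum_{i \in I} m_i n_i - \sum_{\alpha : i \rightarrow j} m_i n_j .
$$
Let $T$ be a torus, possibly trivial, which rescales each arrow by an arbitrary character. Throughout the paper we fix a nonzero dimension vector $\bn \in \BN^I$ and write
$$
X = \prod_{\alpha : i \rightarrow j} \mathrm{Hom}(\BC^{n_i},\BC^{n_j}), \qquad G = \prod_{i \in I} \GL_{n_i}, \qquad M = X \git G .
$$
Thus $\dim X - \dim G = -(\bn,\bn)$. The points of $M$ are the isomorphism classes of semisimple representations, and $X \rightarrow M$ takes a representation to the sum of its composition factors \cite{LP}. This map induces a morphism of quotient stacks
$$
\JH : X/(G \times T) \longrightarrow M/T .
$$
The degree $\bn$ part of the cohomological Hall algebra (CoHA) of \cite{KS} is
$$
\CA^T_{Q,\bn} = \HH\big(X/(G \times T), \BQ[-(\bn,\bn)]\big) = R[z_{i1},\dots,z_{in_i}]^{\mathrm{sym}}_{i \in I}, \qquad R = \HH(\mathrm{B}T).
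$$
Its elements are the polynomials which are symmetric in the variables of each color $i$. We use rational coefficients, but any field of characteristic $0$ would do.

\subsection{Perverse filtration}

The perverse filtration of \cite{DM} consists of the subspaces
\begin{equation}
\label{eqn:def p}
P^d(\CA^T_{Q,\bn}) = \mathrm{Im} \Big( \HH\big(M/T, \ptau^{\leq d}\, \JH_*\BQ[-(\bn,\bn)]\big) \longrightarrow \CA^T_{Q,\bn} \Big),
\end{equation}
where a complex on $M/T$ is called perverse if its pullback to $M$ is perverse. (The map in \eqref{eqn:def p} is known to be injective, but we will not need this.) The first step $P^1$ is the degree $\bn$ part of the BPS Lie algebra.

\medskip

Following \cite{JN}, let $F^d(\CA^T_{Q,\bn})$ consist of those $E \in \CA^T_{Q,\bn}$ with the following property. Split the variables into $k \geq 1$ nonempty blocks, with dimension vectors $\bn^1,\dots,\bn^k$, and add $y_a$ to every variable in the $a$-th block. Then, for every such splitting, the total degree of the result in $y_1,\dots,y_k$ satisfies
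\begin{equation}
\label{eqn:bound}
\deg_{y_1,\dots,y_k}(E) \leq \frac{d-k}{2} - \sum_{1 \leq a < b \leq k} (\bn^a,\bn^b).
\end{equation}
Our purpose is to give a direct proof of the main theorem of \cite{JN}.

\begin{theorem}[{\cite[Theorem 1.1]{JN}}]
\label{thm:main}
For all $Q$, $T$, $\bn$ as above and all $d \geq 1$,
$$
P^d(\CA^T_{Q,\bn}) = F^d(\CA^T_{Q,\bn}).
$$
\end{theorem}

The main issue is to show that the bounds \eqref{eqn:bound} are sufficient. Let $A \subset G$ be the diagonal torus and $\Delta$ the Vandermonde polynomial. We proceed in three steps.
\begin{itemize}
\item If $E \in F^d$, then $E\Delta$ is a linear combination of products of linear forms, each of which obeys the same degree bounds as $E\Delta$ (Proposition \ref{prop:key}).
\item Such a product lifts to a tensor product of complexes on $X \git A$, one for each linear factor. The degree bounds give the perverse support condition for this tensor product (Proposition \ref{prop:torus}).
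\item The map $X \git A \rightarrow M$ is affine, so by Artin vanishing it preserves the support condition. Integrating over the flag variety then recovers $E$ from $E\Delta$.
\end{itemize}
The necessity of the bounds follows from a dimension count (Proposition \ref{prop:cosupport}). Beyond the formalism of constructible sheaves, the only theorems we quote are Artin vanishing and Luna's slice theorem for a torus. As a by-product, we obtain an explicit spanning set for every $P^d$ (Corollary \ref{cor:span}).

\subsection{Earlier work}

The proof in \cite{JN} shows that $P^\bullet$ and $F^\bullet$ satisfy the same recursion in $\bn$. For $P^\bullet$, this requires finding the primitive elements of the associated graded CoHA. It therefore rests on the localized coproduct \cite{D}, the PBW theorem \cite{DM}, and the identification of BPS sheaves with intersection complexes \cite{MR}. We use none of these results. On the other hand, the recursion of \cite{JN} also applies to quivers with potential, which we do not treat. Theorem \ref{thm:main} has since been applied to Kac polynomials in \cite{JN2}.

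\medskip

Several of our ingredients are borrowed. Proposition \ref{prop:key} is a filtered variant of classical facts about zonotopal spaces \cite{PS,AP,HR} and about the decomposition of spans of products of linear forms according to flats \cite{Te,Be}. Reineke, Rhoades and Tewari \cite{RRT} used such spaces to compute the Donaldson--Thomas invariants of symmetric quivers with a loop at each vertex. Kiem \cite{Ki} described the intersection cohomology of certain GIT quotients by truncation conditions on equivariant cohomology, which is close in spirit to the case $d=1$; his proof goes through Kirwan's partial desingularization.

\medskip

Adding perversities under tensor product goes back to \cite{GM}, and passing from $G$ to $A$ by means of $\Delta$ goes back to \cite{ES}. For the necessity of the bounds, we follow \cite{JN} in pulling back along direct sums and scalar automorphisms. The dimension count we combine this with is a form of the smallness estimate of \cite{MR}; see also \cite[Section 7.2]{BDIKP}. What we believe to be new is the combination of the three steps above.

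\section{Polynomials}
\label{sec:poly}

In this Section we restate the degree bounds for polynomials which need not be symmetric, and we solve them explicitly. No sheaves are involved.

\subsection{Notations}

Let $V = \{(i,a) : i \in I,\ 1 \leq a \leq n_i\}$ be the set which indexes both the variables and the standard basis vectors of $\bigoplus_i \BC^{n_i}$. We write $R[z] = R[z_v]_{v \in V}$ and
$$
\Delta = \prod_{i \in I} \prod_{1 \leq a < b \leq n_i} (z_{ia} - z_{ib}), \qquad \bn! = \prod_{i \in I} n_i! .
$$
Let $\Gamma = (V,\CE)$ be the graph in which two distinct vertices $(i,a)$ and $(j,b)$ are joined by as many edges as there are arrows $i \rightarrow j$ in $Q$. For an edge $e$ joining $v$ and $w$, put $\ell_e = z_v - z_w$, with either choice of sign.

\medskip

Let $\pi$ be a partition of the set $V$ into $|\pi|$ nonempty blocks. An edge is \emph{cut} by $\pi$ if its ends lie in different blocks, and $c(\pi)$ denotes the number of such edges. We write
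$$
X_\pi \subset X, \qquad G_\pi \subset G, \qquad A_\pi \subset A
$$
for the block diagonal representations, the block diagonal subgroup, and the torus $(\BC^*)^{|\pi|}$ which acts by a scalar on each block, respectively. Since $Q$ is symmetric,
\begin{equation}
\label{eqn:codim}
\dim X - \dim X_\pi = 2c(\pi).
\end{equation}

\subsection{Degree bounds}

For $f \in R[z]$, let $f(z+y)$ be the result of adding $y_a$ to all the variables in the $a$-th block of $\pi$, and let $\deg_\pi f$ be its total degree in the $y$'s. Then $\deg_\pi(fg) = \deg_\pi f + \deg_\pi g$. A nonzero linear form $\xi$ has $\deg_\pi \xi = 0$ if it vanishes on $\mathrm{Lie}\, A_\pi$, and $\deg_\pi \xi = 1$ otherwise. In particular,
\begin{equation}
\label{eqn:vandermonde}
\dim G - \dim G_\pi = 2 \deg_\pi \Delta .
\end{equation}
If the blocks of $\pi$ have dimension vectors $\bn^a$, then $\dim X_\pi - \dim G_\pi = -\sum_a (\bn^a,\bn^a)$. Hence \eqref{eqn:bound} can be rewritten as
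\begin{equation}
\label{eqn:bound 2}
2\deg_\pi E + |\pi| + \dim X_\pi - \dim G_\pi \leq d + \dim X - \dim G .
\end{equation}

\begin{definition}
Put $\wt_\pi(f) = 2\deg_\pi f + |\pi| - 2c(\pi)$, and let $\tF^d \subset R[z]$ be the $R$-module of polynomials $f$ such that $\wt_\pi(f) \leq d$ for all $\pi$.
\end{definition}

By \eqref{eqn:codim}, \eqref{eqn:vandermonde} and \eqref{eqn:bound 2}, for every $E \in \CA^T_{Q,\bn}$ we have
\begin{equation}
\label{eqn:abelianize}
E \in F^d(\CA^T_{Q,\bn}) \quad \Longleftrightarrow \quad E\Delta \in \tF^d .
\end{equation}

\subsection{Products of linear forms}

For $S \subseteq \CE$, let $\pi(S)$ be the partition of $V$ into the connected components of the graph $(V,S)$, and let
$$
f_S = \prod_{e \in \CE \setminus S} \ell_e .
$$

\begin{proposition}
\label{prop:key}
The $R$-module $\tF^d$ is spanned by the products $\mu f_S$, where $S \subseteq \CE$ and $\mu$ is a monomial in the $z_v$ such that $2 \deg \mu + |\pi(S)| \leq d$.
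\end{proposition}

\begin{proof}
We first compute the weights of $\mu f_S$. Let $\sigma$ be any partition, and suppose that it cuts $s$ edges of $S$. Then $\deg_\sigma(\mu f_S) = \deg \mu + c(\sigma) - s$. Collapsing the blocks of $\sigma$ in $(V,S)$ produces a graph with $|\sigma|$ vertices, $s$ edges other than loops, and at most $|\pi(S)|$ components. Hence $|\sigma| - s \leq |\pi(S)|$, and so
\begin{equation}
\label{eqn:weight}
\wt_\sigma(\mu f_S) = 2\deg\mu + |\sigma| - 2s \leq 2 \deg \mu + |\pi(S)| .
\end{equation}
Equality holds if and only if $s = 0$ and $|\sigma| = |\pi(S)|$, that is, $\sigma = \pi(S)$. In particular, the products in the statement lie in $\tF^d$.

\medskip

Next we expand an arbitrary polynomial. For each $\pi$, choose one variable from each block, and let $R_\pi \subset R[z]$ be the $R$-subalgebra they generate. Modulo the forms $\{\ell_e\}_{e \in S}$, any two variables in the same block of $\pi(S)$ are equal. Therefore
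$$
R[z] f_S = R_{\pi(S)} f_S + \sum_{e \in S} R[z] f_{S \setminus \{e\}} .
$$
Starting from $f_\CE = 1$ and iterating, we obtain $R[z] = \sum_{S} R_{\pi(S)} f_S$. Let $\CB_\pi$ be a maximal $\BQ$-linearly independent subset of $\{f_S : \pi(S) = \pi\}$. Then any nonzero $f \in \tF^d$ can be written as
\begin{equation}
\label{eqn:expansion}
f = \sum_\pi \ \sum_{\text{monomials } \mu \in R_\pi} \ \sum_{b \in \CB_\pi} r_{\pi,\mu,b} \, \mu b, \qquad r_{\pi,\mu,b} \in R .
\end{equation}
Let $D$ be the largest value of $2\deg \mu + |\pi|$ among the nonzero terms, and fix a partition $\pi$ for which it is attained. It remains to show that $D \leq d$.

\medskip

By \eqref{eqn:weight}, every term of \eqref{eqn:expansion} has $\wt_\pi \leq D$, and equality can only hold for terms indexed by $\pi$ itself. Each $b \in \CB_\pi$ factors as $b = h b'$, where $h$ is the product of the $\ell_e$ over all edges cut by $\pi$, and $b'(z+y) = b'(z)$. The part of $(\mu b)(z+y)$ of top degree in $y$ is thus
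$$
\mu(y)\, h(y)\, b'(z),
$$
where $\mu(y)$ and $h(y)$ are obtained by substituting $y_a$ for the variables in the $a$-th block. The $\mu(y)$ are distinct monomials, $h(y) \neq 0$, and the $b'$ are linearly independent. So these top degree parts are linearly independent over $\BQ$, hence over $R$, and they cannot cancel. We conclude that $D = \wt_\pi(f) \leq d$.
\end{proof}

\section{Perverse filtrations}
\label{sec:perverse}

We now prove one estimate from the support condition and one from the cosupport condition, and deduce Theorem \ref{thm:main} from them.

\subsection{Constructible sheaves}

For a variety $Y$ with an action of $T$, we work with bounded below constructible complexes on $Y/T$, and all functors are derived (see \cite{BBD,BL}). A complex belongs to $\pD^{\leq m}$ or $\pD^{\geq m}$ if its pullback to $Y$ does. Direct images commute with this smooth pullback, so we may forget $T$ whenever we check such a condition or compute a stalk. On $Y$, we have
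\begin{align}
\CK \in \pD^{\leq m} \ &\Longleftrightarrow \ \dim \supp \CH^j(\CK) \leq m - j \ \text{ for all } j, \label{eqn:support} \\
\CK \in \pD^{\geq m} \ &\Longleftrightarrow \ \CH^j(\iota^! \CK) = 0 \ \text{ for all } j < m - \dim Z, \label{eqn:cosupport}
\end{align}
where $\iota : Z \hookrightarrow Y$ runs over all closed subvarieties. Define the $R$-module
$$
P_m(\CK) = \mathrm{Im}\Big( \HH(Y/T, \ptau^{\leq m}\CK) \longrightarrow \HH(Y/T,\CK) \Big).
$$
It is functorial in $\CK$, and $P_m(\CK[-s]) = P_{m-s}(\CK)$. It is all of $\HH(Y/T,\CK)$ if $\CK \in \pD^{\leq m}$, and it is zero if $\CK \in \pD^{\geq m+1}$. In this notation, \eqref{eqn:def p} reads
\begin{equation}
\label{eqn:shift}
P^d(\CA^T_{Q,\bn}) = P_{d + \dim X - \dim G}(\JH_*\BQ).
\end{equation}
Artin's vanishing theorem \cite[Th\'eor\`eme 4.1.1]{BBD} states that $q_*$ preserves $\pD^{\leq m}$ if $q$ is an affine morphism. If $q$ is moreover $T$-equivariant, then applying functoriality to $q_* \ptau^{\leq m} \CK \rightarrow q_*\CK$ gives
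\begin{equation}
\label{eqn:artin}
P_m(\CK) \subseteq P_m(q_*\CK).
\end{equation}

\subsection{The maximal torus}

Let $N = X \git A$, and consider
$$
p : X/(A \times T) \longrightarrow N/T, \qquad \CK = p_*\BQ, \qquad \HH(N/T,\CK) = R[z].
$$
A diagonal matrix fixes $x \in X$ if and only if its entries at $v$ and $w$ agree whenever a nonzero matrix entry of $x$ joins $v$ and $w$. So the stabilizer of $x$ in $A$ is $A_\pi$ for some partition $\pi$, and then $x \in X_\pi$. Let $N_\pi \subset N$ be the set of points whose unique closed orbit has stabilizer $A_\pi$. It lies in the image of the open subset of $X_\pi$ on which the orbits have dimension $\dim A - |\pi|$, hence
\begin{equation}
\label{eqn:stratum}
\dim N_\pi \leq \dim X_\pi - \dim A + |\pi| .
\end{equation}
For any $\nu \in N_\pi$, restriction to the closed orbit over $\nu$ gives an isomorphism
\begin{equation}
\label{eqn:stalk}
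\CH^\bullet(\CK)_\nu \cong \HH^\bullet(\mathrm{B}A_\pi).
\end{equation}
Indeed, Luna's slice theorem \cite{Lu} identifies $X \rightarrow N$, over an analytic neighborhood of $\nu$, with $A \times^{A_\pi} \Sigma \rightarrow \Sigma \git A_\pi$ over a neighborhood of the origin, for some linear representation $\Sigma$ of $A_\pi$. If $\phi_1,\dots,\phi_s$ are homogeneous generators of the ring of invariants of $\Sigma$, then the sets $\{\max_j |\phi_j| < \varepsilon\}$ form a basis of neighborhoods of the origin. Their preimages in $\Sigma$ are star-shaped, so they contract equivariantly to $0$, and \eqref{eqn:stalk} follows.

\begin{proposition}
\label{prop:torus}
We have $\tF^d \subseteq P_{d + \dim X - \dim A}(\CK)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:key}, it is enough to consider $f = \xi_1 \cdots \xi_r \in \tF^d$, where the $\xi_j$ are nonzero linear forms in the $z_v$ with rational coefficients.

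\medskip

We begin with a single linear form $\xi \in \HH^2(N/T,\CK)$. It is a morphism $\BQ[-2] \rightarrow \CK$, which factors through the ordinary truncation $\tau^{\leq 2}\CK$. Let $\CL_\xi \subset \CH^2(\CK)$ be the image of the induced map of sheaves $\BQ \rightarrow \CH^2(\CK)$, and define $\CK_\xi$ by the distinguished triangle
$$
\CK_\xi \longrightarrow \tau^{\leq 2}\CK \longrightarrow \big(\CH^2(\CK)/\CL_\xi\big)[-2] \xrightarrow{\ +1\ } .
$$
The second arrow kills $\xi$, so $\xi$ lifts to $\HH^2(N/T,\CK_\xi)$. Since $\CH^1(\CK) = 0$ by \eqref{eqn:stalk}, the only cohomology sheaves of $\CK_\xi$ are $\CH^0(\CK)$ in degree $0$ and $\CL_\xi$ in degree $2$. Again by \eqref{eqn:stalk}, the stalk of $\CL_\xi$ at $\nu \in N_\pi$ is spanned by the restriction of $\xi$ to $\mathrm{Lie}\, A_\pi$. Thus the stalk of $\CK_\xi$ at $\nu$ lies in degrees $\leq 2\deg_\pi \xi$.

\medskip

Now use the cup product to define
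$$
\CK_f = \CK_{\xi_1} \otimes \dots \otimes \CK_{\xi_r} \longrightarrow \CK^{\otimes r} \longrightarrow \CK
$$
(with $\CK_f = \BQ$ if $r = 0$). The product of the lifts of the $\xi_j$ is a lift of $f$ to $\HH(N/T,\CK_f)$. Tensor products commute with taking stalks, so the stalks of $\CK_f$ along $N_\pi$ lie in degrees $\leq 2\deg_\pi f$. By \eqref{eqn:stratum} and \eqref{eqn:codim},
$$
2\deg_\pi f + \dim N_\pi \leq \wt_\pi(f) + \dim X - \dim A \leq d + \dim X - \dim A .
$$
The finitely many sets $N_\pi$ cover $N$, so \eqref{eqn:support} shows that $\CK_f \in \pD^{\leq d + \dim X - \dim A}$. The Proposition follows by the functoriality of $P_m$.
\end{proof}

\subsection{Block diagonal representations}

For a partition $\pi$, the composition $X_\pi \hookrightarrow X \rightarrow M$ induces a morphism $p_\pi : X_\pi/(A \times T) \rightarrow M/T$.

\begin{proposition}
\label{prop:cosupport}
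We have $p_{\pi*}\BQ \in \pD^{\geq |\pi| + \dim X_\pi - \dim G_\pi}$.
\end{proposition}

\begin{proof}
Let $\iota : Z \hookrightarrow M$ be a closed subvariety, with preimage $\tZ \subset X_\pi$. By base change, $\iota^! p_{\pi*}\BQ$ is the direct image of the $!$-restriction of $\BQ$ to $\tZ/A$. Since $X_\pi$ is smooth, it lies in degrees $\geq 2 \codim_{X_\pi} \tZ$. By \eqref{eqn:cosupport}, it thus suffices to prove that
\begin{equation}
\label{eqn:small}
2 \dim \tZ \leq \dim X_\pi + \dim G_\pi + \dim Z - |\pi| .
\end{equation}
Let $\sigma$ be a refinement of $\pi$, together with a total order on its blocks. Let $U_\sigma \subset X_\pi$ be the space of strictly block upper triangular representations with respect to $\sigma$, and let $Z_\sigma \subset \tZ \cap X_\sigma$ be the locus where all the diagonal blocks are simple. Choosing a composition series in each $\pi$-block of a representation, we see that $\tZ$ is covered by the finitely many sets $G_\pi \cdot (Z_\sigma + U_\sigma)$. Each $Z_\sigma + U_\sigma$ is stable under the block upper triangular subgroup $B_\sigma \subset G_\pi$, so
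$$
\dim G_\pi \cdot (Z_\sigma + U_\sigma) \leq \dim G_\pi/B_\sigma + \dim U_\sigma + \dim Z_\sigma .
$$
Moreover, we have
\begin{align*}
2\dim G_\pi/B_\sigma &= \dim G_\pi - \dim G_\sigma, & \dim Z_\sigma &\leq \dim X_\sigma, \\
2 \dim U_\sigma &= \dim X_\pi - \dim X_\sigma, & \dim Z_\sigma &\leq \dim Z + \dim G_\sigma - |\pi| .
\end{align*}
The formula for $\dim U_\sigma$ uses the symmetry of $Q$. For the last inequality, note that a semisimple representation determines its simple summands up to isomorphism and order. Hence each fiber of $Z_\sigma \rightarrow Z$ is a finite union of $G_\sigma$-orbits, and these have dimension at most $\dim G_\sigma - |\pi|$ because $A_\pi$ acts trivially. Adding the four relations gives \eqref{eqn:small}.
\end{proof}

\subsection{The two inclusions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $E \in F^d(\CA^T_{Q,\bn})$, and consider the natural maps
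$$
\rho : X/(A \times T) \longrightarrow X/(G \times T), \qquad q : N/T \longrightarrow M/T,
$$
which satisfy $q \circ p = \JH \circ \rho$. The morphism $q$ is affine, since $N$ and $M$ are affine varieties. By \eqref{eqn:abelianize}, Proposition \ref{prop:torus} and \eqref{eqn:artin},
$$
E\Delta \in P_{d + \dim X - \dim A}(q_* p_* \BQ) = P_{d + \dim X - \dim A}(\JH_* \rho_* \BQ).
$$
Let $B \subset G$ be a Borel subgroup containing $A$. Then $\rho$ is a bundle of affine spaces $B/A$, followed by a bundle of flag varieties $G/B$. Integration along the latter is a morphism
$$
\rho_*\BQ \longrightarrow \BQ[-(\dim G - \dim A)].
$$
Up to sign, $\Delta$ is the Euler class of the relative tangent bundle of the flag bundle, and $G/B$ has Euler characteristic $\bn!$. So by the projection formula, this morphism sends $E\Delta$ to $\pm \bn!\, E$. Applying $\JH_*$ and functoriality, we find that $E \in P_{d + \dim X - \dim G}(\JH_*\BQ)$. By \eqref{eqn:shift}, this means that $E \in P^d(\CA^T_{Q,\bn})$.

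\medskip

Conversely, suppose that $E \in P^d(\CA^T_{Q,\bn})$ and fix a partition $\pi$. Since $A_\pi$ acts trivially on $X_\pi$, the inclusion $X_\pi \subset X$ and the multiplication map $A_\pi \times A \rightarrow G$ define a morphism of stacks over $M/T$
$$
\mathrm{B}A_\pi \times X_\pi/(A \times T) \longrightarrow X/(G \times T).
$$
The pullback of $E$ under this morphism is $E(z+y)$, where $\HH(\mathrm{B}A_\pi) = \BQ[y_1,\dots,y_{|\pi|}]$. By the K\"unneth formula, the direct image of $\BQ$ from the source to $M/T$ is the direct sum of the complexes $p_{\pi*}\BQ[-2\deg \mu]$, over all monomials $\mu$ in the $y$'s. Therefore, the operation of taking the coefficient of $\mu$ in $E(z+y)$ is induced by a morphism
$$
\JH_*\BQ \longrightarrow p_{\pi*}\BQ[-2\deg\mu].
$$
By Proposition \ref{prop:cosupport}, the target lies in $\pD^{\geq 2\deg \mu + |\pi| + \dim X_\pi - \dim G_\pi}$. By \eqref{eqn:shift} and functoriality, the coefficient of $\mu$ vanishes unless
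$$
2\deg \mu + |\pi| + \dim X_\pi - \dim G_\pi \leq d + \dim X - \dim G .
$$
This is the bound \eqref{eqn:bound 2}, so $E \in F^d(\CA^T_{Q,\bn})$.
\end{proof}

\subsection{A spanning set}

We write $\Sym$ for the sum over the $\bn!$ permutations of the variables which preserve colors.

\begin{corollary}
\label{cor:span}
The $R$-module $P^d(\CA^T_{Q,\bn})$ is spanned by the polynomials
$$
\Sym \left[ \frac{\mu f_S}{\Delta} \right], \qquad 2\deg \mu + |\pi(S)| \leq d .
$$
In particular, the degree $\bn$ part of the BPS Lie algebra is spanned by the polynomials $\Sym[f_S/\Delta]$, as $(V,S)$ runs over the connected spanning subgraphs of $\Gamma$.
\end{corollary}

\begin{proof}
The module $\tF^d$ is stable under color-preserving permutations. So \eqref{eqn:abelianize} shows that $f \mapsto \Sym[f/\Delta]$ maps $\tF^d$ into $F^d(\CA^T_{Q,\bn})$. This map is onto, since it sends $E\Delta$ to $\bn!\,E$. Now apply Proposition \ref{prop:key} and Theorem \ref{thm:main}.
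\end{proof}

\begin{example}
Let $Q$ have one vertex and $g$ loops, and let $\bn = 2$. Then $\Gamma$ consists of $g$ parallel edges, and its connected spanning subgraphs give $f_S = \pm (z_1-z_2)^j$ for $0 \leq j \leq g-1$. Hence $P^1(\CA^T_{Q,2})$ has the basis $\{(z_1-z_2)^{2j}\}_{0 \leq 2j \leq g-2}$ over $R$.
\end{example}

\end{document}
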